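# Contractions of Toric Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geraschenko and Satriano determined which morphisms of stacky fans induce good moduli space morphisms, assuming that the source has finite generic stabilizer. We characterize *all* good moduli space morphisms out of a toric stack, with no assumption on the target, the morphism, or the generic stabilizer. They are exactly the morphisms which are toric locally on the target and satisfy two combinatorial conditions.

More generally, we characterize all universally closed Stein morphisms from a toric stack to a finite type stack with affine diagonal. In particular, the target has diagonalizable stabilizers and inherits the torus action. The results hold in every characteristic.

## 1. Introduction

A toric stack is described by a fan, but a morphism out of it need not respect the torus, and the target need not have a torus at all. It is natural to ask which geometric properties force a morphism to come from combinatorics. Three earlier lines of work bear on this question.

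**Toric Morphisms.** Geraschenko and Satriano characterize the morphisms of stacky fans which induce good moduli space morphisms, provided the source has finite generic stabilizer [GS1, Theorem 6.3]. Monahan extends their criterion to morphisms of horospherical stacks [Mo, Theorem 7.5]. In both results, the target and the morphism are given combinatorially from the start.

**Morphisms to Algebraic Spaces.** In characteristic $0$, if a toric stack with trivial generic stabilizer has a good moduli space, then that space and the map to it are toric [GS2, Proposition 7.2].

**Proper Morphisms of Varieties.** A proper morphism $f$ from a toric variety to a normal variety with $f_*\mathcal O=\mathcal O$ is toric [Ta]. This is closely related to Blanchard's lemma, which says that actions of connected groups descend along such morphisms [BSU, §4.2].

We treat these situations together. Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$.

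**Definition 1.1.** A quasi-compact, quasi-separated morphism $f\colon\mathcal X\to\mathcal Y$ of algebraic stacks is *Stein* if $f_*\mathcal O_{\mathcal X}=\mathcal O_{\mathcal Y}$. A Stein morphism is a *contraction* if it is universally closed. It is a *good moduli space morphism* if $f_*$ is exact on quasi-coherent sheaves after every base change.

The clause about base change is automatic if $\mathcal Y$ has quasi-affine diagonal [Al, Proposition 3.10], so for toric targets this agrees with the definition in [GS1].

A non-strict toric stack is a quotient $[X_\Sigma/G]$, where $\Sigma$ is a fan on a lattice $L$ and $G$ is a diagonalizable group scheme acting through a homomorphism $\alpha\colon G\to T_L$. A map of fans $\Phi\colon\Sigma\to\Sigma'$ and a compatible homomorphism $\psi\colon G\to G'$ induce a *toric* morphism $[X_\Sigma/G]\to[X_{\Sigma'}/G']$. Form the diagonalizable group
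$$H=\operatorname{cok}\bigl((\alpha,\psi^{-1})\colon G\to T_L\times G'\bigr)$$
and the homomorphisms
$$T_L\xrightarrow{\ \gamma\ }H\xrightarrow{\ \delta\ }T_{L'},\qquad \gamma(t)=(t,1),\quad\delta(t,g')=\Phi(t)\alpha'(g').$$
We use the same letters for the maps of real cocharacter spaces. For $\tau\in\Sigma$, put $\operatorname{St}(\tau)=\bigcup_{\sigma\supseteq\tau}(\sigma+\mathbb R\tau)$, and let $\tau'$ be the smallest cone of $\Sigma'$ containing $\Phi(\tau)$. Consider the following conditions.

1. The homomorphism $\delta$ is surjective and its kernel is a torus.
2. For every $\tau\in\Sigma$, we have $\gamma(\operatorname{St}(\tau))=\delta^{-1}(\operatorname{St}(\tau'))$.
3. For every $\sigma'\in\Sigma'$, the cones of $\Sigma$ mapping into $\sigma'$ are the faces of a single cone $\sigma$, and $\gamma(\sigma)=\delta^{-1}(\sigma')$.

Call a morphism $f$ from a non-strict toric stack to $\mathcal Y$ *locally toric* if $\mathcal Y$ has an open cover by substacks $\mathcal Y_i\cong[X_{\sigma_i}/G_i]$, with $\sigma_i$ a single cone, such that each $f^{-1}(\mathcal Y_i)$ is torus-invariant and each *local model* $f^{-1}(\mathcal Y_i)\to\mathcal Y_i$ is toric.

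**Main Theorem.** *Let $\mathcal X$ be a non-strict toric stack, and let $f\colon\mathcal X\to\mathcal Y$ be any morphism of algebraic stacks over $k$.*

*(a) The morphism $f$ is a good moduli space morphism if and only if it is locally toric and its local models satisfy (1) and (3).*

*(b) Suppose $\mathcal Y$ is of finite type with affine diagonal. Then $f$ is a contraction if and only if it is locally toric and its local models satisfy (1) and (2).*

- Part (a) removes three hypotheses from [GS1, Theorem 6.3]: that the target is toric, that the morphism is toric, and that the generic stabilizer is finite. See Remark 3.2.
- Part (b) also removes cohomological affineness. It covers good moduli space morphisms, proper Stein morphisms, their compositions, and morphisms with disconnected fibers, such as the map from the non-separated line to $\mathbb A^1$.
- If $\mathcal Y$ is smooth, or is abstractly isomorphic to a non-strict toric stack, then $f$ is globally toric (Corollary 5.2). In general, "locally" cannot be omitted (Example 5.5).
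- The hypothesis on the diagonal in (b) cannot be omitted (Example 5.6).

Blanchard's lemma is false for stacks (Example 5.7), so the descent of the torus action is not formal.

### Organization of This Paper

Section 2 fixes terminology and collects general facts about contractions. Section 3 proves the combinatorial criteria for toric morphisms (Theorem 3.1).

Section 4 contains the main calculation. The torus acts infinitesimally on anything étale over a toric stack, and we use this to show that a contraction of such a stack onto an affine scheme is formally toric. In Section 5, we combine this with the slice theorem of Alper, Hall, and Rydh to show that contractions are locally toric (Theorem 5.1). The slice theorem requires linearly reductive stabilizers, and Appendix A shows that the target has them.

### Logical Dependence of Sections

Sections 3 and 4 and Appendix A depend only on Section 2. Section 5 uses Section 4 and Appendix A. The Main Theorem is the combination of Lemma 2.6, Theorem 3.1, and Theorem 5.1, since both properties in it are local on the target.

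## 2. Definitions

Our reference for toric varieties is [CLS]. We write $O_\tau$ for the orbit of a cone $\tau$, $T_\tau$ for its stabilizer, $x^m$ for the monomial with exponent $m$, and $\partial$ for the reduced toric boundary. The character group of $G$ is $D(G)$.

### 2.1. Presentations

**Definition 2.1.** A *presentation* is a pair $(\Sigma,\alpha\colon G\to T_L)$ as in the introduction. A *morphism of presentations* is a pair $(\Phi,\psi)$ with $\Phi\circ\alpha=\alpha'\circ\psi$. Two presentations are *equivalent* if they are joined by a chain of morphisms inducing isomorphisms of stacks. A morphism of non-strict toric stacks is *toric* if it is induced by a morphism of presentations, after passing to equivalent ones.

A non-strict stacky fan $(\Sigma,\beta)$ gives the presentation $(\Sigma,G_\beta\to T_L)$, and morphisms of stacky fans give morphisms of presentations. The latter are more general (Example 3.3).

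**Remark 2.2.** Every presentation is equivalent to one in which $G$ is a torus. Embed $G$ in a torus $\widetilde G$, and replace $X_\Sigma$ by the toric variety $(X_\Sigma\times\widetilde G)/G$ with its action of $\widetilde G$.

Suppose $G$ is a torus. Two $G$-linearizations of a line bundle on an integral noetherian scheme $Q$ differ by a character, since the units of $\mathcal O(Q)[D(G)]$ are homogeneous. Hence every line bundle on $[X_\Sigma/G]$ has the form $\mathcal O(D)\otimes\chi$, with $D$ an invariant Cartier divisor and $\chi\in D(G)$.

**Construction 2.3.** Let $G$ be a torus, and let $\mathcal L_1,\dots,\mathcal L_r$ be line bundles on $\mathcal U=[X_\Sigma/G]$, classified by $c\colon\mathcal U\to B\mathbb G_m^r$. The associated $\mathbb G_m^r$-torsor is $[X^\sharp/G]$, where $X^\sharp$ is a toric variety with torus $T_L\times\mathbb G_m^r$ and $G$ acts through this torus. We obtain a toric Stein morphism
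$$g\colon\ \mathcal U=[X^\sharp/(G\times\mathbb G_m^r)]\longrightarrow[\operatorname{Spec}\mathcal O(X^\sharp)^G/\mathbb G_m^r]=\operatorname{Spec}_{B\mathbb G_m^r}(c_*\mathcal O_{\mathcal U}).$$
Here $\operatorname{Spec}\mathcal O(X^\sharp)^G$ is an affine toric variety, and $g$ is equivariant for $T_L\times\mathbb G_m^r$.

### 2.2. Contractions

Contractions are surjective, and are stable under composition and flat base change.

**Lemma 2.4** ("Factorizations are unique"). *Let $f\colon\mathcal X\to\mathcal Y$ be Stein, and let $\mathcal Z$ have affine diagonal. Then $f^*$ is fully faithful on vector bundles, and $\operatorname{Hom}(\mathcal Y,\mathcal Z)\to\operatorname{Hom}(\mathcal X,\mathcal Z)$ is fully faithful. A morphism $\mathcal X\to\mathcal Z$ factors through $f$ if it does so smooth-locally on $\mathcal Y$.*

*Proof.* The first claim is the projection formula. For $a,b\colon\mathcal Y\to\mathcal Z$, the stack $\operatorname{Isom}(a,b)$ is affine over $\mathcal Y$, so it has the same sections over $\mathcal X$ as over $\mathcal Y$. This remains true after smooth base change, so local factorizations carry descent data. ∎

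**Lemma 2.5** ("Pushforwards are coherent"). *If $f\colon\mathcal X\to\mathcal Y$ is a universally closed morphism of quasi-separated stacks of finite type over $k$, then $f_*$ preserves coherence.*

*Proof.* We may assume $\mathcal Y=\operatorname{Spec}B$. By noetherian induction and left exactness, we may assume that $\mathcal X$ is integral and that the claim holds on every smaller closed substack.

The map $\mathcal X\to\operatorname{Spec}\mathcal O(\mathcal X)$ is closed and dominant, hence surjective. So $\operatorname{Spec}\mathcal O(\mathcal X)$ is universally closed over $B$, and therefore integral over $B$. The ring $\mathcal O(\mathcal X)$ embeds in the function field of a component of a smooth chart. That field is finitely generated over $k$, so $\mathcal O(\mathcal X)$ is finite over $B$.

For a general coherent sheaf $\mathcal F$, induct on the generic rank. We may assume that $\mathcal F$ is torsion-free and has a nonzero section. This section gives an injection $\mathcal O\to\mathcal F$ whose cokernel has smaller rank. ∎

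**Lemma 2.6.** *Let $f\colon\mathcal X\to\mathcal Y$ be a good moduli space morphism from a non-strict toric stack. Then $f$ is a contraction, and $\mathcal Y$ is of finite type with affine diagonal.*

*Proof.* Universal closedness and finite type follow from [Al, Theorem 4.16], applied on smooth charts. The claim about the diagonal is [GS2, Lemma 3.5], whose proof we recall. For affine schemes $U_1,U_2$ over $\mathcal Y$, the stack $\mathcal X\times_{\mathcal Y}U_1\times_{\mathcal Y}U_2$ is affine over $\mathcal X_{U_1}\times\mathcal X_{U_2}$, so it is cohomologically affine. Its good moduli space $U_1\times_{\mathcal Y}U_2$ is therefore affine. ∎

**Definition 2.7.** Let $f_i\colon\mathcal U_i\to\mathcal Y_i$ be contractions of open substacks of $\mathcal X$, where the $\mathcal Y_i$ have affine diagonal. We say that $f_1$ and $f_2$ *agree* on an open substack $\mathcal A$ if there are open substacks $\mathcal V_i\subseteq\mathcal Y_i$ with $\mathcal A=f_1^{-1}(\mathcal V_1)=f_2^{-1}(\mathcal V_2)$, and an isomorphism $\mathcal V_1\cong\mathcal V_2$ under $\mathcal A$.

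By surjectivity and Lemma 2.4, such isomorphisms are unique and glue. So there is a largest open substack $\mathcal A(f_1,f_2)$ on which $f_1$ and $f_2$ agree, and
$$\mathcal A(f_1,f_2)\cap\mathcal A(f_2,f_3)\subseteq\mathcal A(f_1,f_3).\tag{2.8}$$

## 3. Toric Contractions

In this section we decide which toric morphisms are contractions or good moduli space morphisms. We write $\Phi^{-1}(\sigma')$ for the subfan of cones mapping into $\sigma'$.

**Theorem 3.1.** *The morphism induced by a morphism of presentations $(\Phi,\psi)$ is a contraction if and only if (1) and (2) hold. It is a good moduli space morphism if and only if (1) and (3) hold.*

**Remark 3.2.** Suppose $(\Phi,\psi)$ comes from a morphism of stacky fans $(\Phi,\phi\colon N\to N')$ with $\operatorname{cok}\beta$ and $\operatorname{cok}\beta'$ finite. The complex $L'^*\to L^*\oplus D(G')\to D(G)$ then computes the derived dual of $[N\to N']$. So $\ker\delta^*=\operatorname{Hom}(\operatorname{cok}\phi,\mathbb Z)$, and the torsion of $\operatorname{cok}\delta^*$ is $\operatorname{Ext}^1(\operatorname{cok}\phi,\mathbb Z)$. Thus (1) says that $\phi$ is surjective.

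The cocharacter space of $H$ is $N_{\mathbb R}\times_{N'_{\mathbb R}}L'_{\mathbb R}$. Given (1), the equalities in (3) therefore say that $\Phi(\sigma)=\sigma'$ and that $\beta$ maps the cone $\Phi^{-1}(0)$ onto $\ker\phi_{\mathbb R}$. These are the conditions of [GS1, Theorem 6.3].

### 3.1. Proof of Theorem 3.1

Both properties can be checked after the faithfully flat base change to $X_{\Sigma'}$. This gives
$$f'\colon[(X_\Sigma\times G')/G]\to X_{\Sigma'},\qquad(x,g')\mapsto\alpha'(g')\Phi(x).$$
The functions on $f'^{-1}(X_{\sigma'})$ have a basis consisting of the characters of $H$ which are non-negative on $\gamma(|\Phi^{-1}(\sigma')|)$. So $f'$ is Stein if and only if
$$\delta^*\colon L'^*\cap\sigma'^\vee\longrightarrow D(H)\cap\gamma(|\Phi^{-1}(\sigma')|)^\vee\tag{$*$}$$
is bijective for every $\sigma'$.

*Step 1: $f'$ is universally closed if and only if (2) holds.* We use the valuative criterion. Let $V$ be a valuation ring over $k$ with algebraically closed fraction field $K$. A $K$-point of the source is a pair $(x,g')\in O_\tau(K)\times G'(K)$ for some $\tau$. Its valuation is a cocharacter $w$ of $H$ with coefficients in the value group, defined modulo the span of $\gamma(\tau)$. Every such $w$ occurs.

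The image point lies in $O_{\tau'}(K)$, and extends over $V$ exactly when $\delta(w)\in\operatorname{St}(\tau')$. Since $G$-torsors over $V$ are trivial, the point itself extends exactly when some $G(K)$-translate of $(x,g')$ extends to $X_\Sigma\times G'$. This means $w\in\gamma(\operatorname{St}(\tau))$. The two extensions are compatible because $X_{\Sigma'}$ is separated, and neither condition changes when $V$ is enlarged.

By Fourier–Motzkin elimination, an inclusion between finite unions of rational polyhedral cones holds over all divisible ordered groups if and only if it holds over $\mathbb R$. Hence $f'$ is universally closed if and only if $\delta^{-1}(\operatorname{St}(\tau'))\subseteq\gamma(\operatorname{St}(\tau))$ for all $\tau$. The opposite inclusion always holds.

*Step 2: if $\gamma(|\Phi^{-1}(\sigma')|)=\delta^{-1}(\sigma')$ for all $\sigma'$, then $f'$ is Stein if and only if (1) holds.* For $\sigma'=0$, bijectivity of $(*)$ says that $\delta^*$ is injective with saturated image, which is (1). Conversely, assume (1). A character which is non-negative on $\delta^{-1}(\sigma')$ vanishes on $\ker\delta$, so it comes from a unique element of $L'^*$. That element is non-negative on $\sigma'$ because $\delta$ is surjective.

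*Step 3: conclusion.* The support $|\Phi^{-1}(\sigma')|$ consists of all points of $|\Sigma|$ mapping into $\sigma'$. So the case $\tau=0$ of (2) implies the hypothesis of Step 2, and the first assertion follows.

By Serre's criterion, $f'$ is cohomologically affine if and only if every $X_{\Phi^{-1}(\sigma')}$ is affine, that is, every $\Phi^{-1}(\sigma')$ is a single cone. So (1) and (3) give a good moduli space morphism by Step 2. Conversely, a good moduli space morphism is a cohomologically affine contraction, so it satisfies (1) and (3). ∎

### 3.2. Examples

**Example 3.3.** Consider the morphism $[\mathbb A^2/\mathbb G_m^2]\to B\mathbb G_m$ given by $\psi(s,t)=s/t$. Here $H=\mathbb G_m$, $\delta=0$, and $\gamma(u_1,u_2)=u_1-u_2$. Conditions (1) and (3) hold, so this is a good moduli space morphism. The source has trivial generic stabilizer and the target has infinite generic stabilizer, which cannot happen for the good moduli space morphisms of [GS1, Theorem 6.3].

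Deleting the origin gives $[\mathbb P^1/\mathbb G_m]\to B\mathbb G_m$, which satisfies (2) but not (3). Deleting an axis gives $[\mathbb A^1/\mathbb G_m]\to B\mathbb G_m$, which satisfies neither.

## 4. The Formal Structure of a Contraction

The goal of this section is Proposition 4.1. Throughout the section, $G$ is a torus, $T=T_L$, and $M=L^*$. We fix an affine étale morphism $[Z/G]\to[X_\Sigma/G]$, a contraction $[Z/G]\to S$ onto an affine scheme of finite type, and a closed point $s\in S$. Put
$$R=\widehat{\mathcal O}_{S,s},\qquad Q=Z\times_S\operatorname{Spec}R,\qquad F=Z\times_Ss.$$

Since $S$ is excellent, $Q$ is normal. Flat base change gives $\mathcal O(Q)^G=R$. As $G$ is connected, $Q$ is connected, hence integral.

Let $\Sigma_1$ be the set of cones whose orbits meet the image of $Q$. It is a subfan because $Q\to X_\Sigma$ is flat. Every nonempty closed $G$-stable subset of $Q$ meets $F$, so every cone of $\Sigma_1$ is a face of a cone whose orbit meets the image of $F$.

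**Proposition 4.1.** *There are a lattice $M_1$ containing $M$ with finite index, a lift of $\alpha$ to $T_1=\operatorname{Spec}k[M_1]$, and a $G$-equivariant lift of $Q\to X_\Sigma$ to the toric variety $X_1$ with fan $\Sigma_1$ and torus $T_1$, such that the following hold.*

*(a) The ring $R$ is the completed local ring of $S_1=\operatorname{Spec}\mathcal O(X_1)^G$ at a point of its closed orbit, and $Q=X_1\times_{S_1}\operatorname{Spec}R$.*

*(b) Every line bundle on $[Q/G]$ is pulled back from $[X_1/G]$.*

*(c) If $[Z/G]\to[X_\Sigma/G]$ preserves stabilizers at the closed points of $[F/G]$, then $M_1=M$.*

### 4.1. The Infinitesimal Action

Let $A$ be a local Artin $k$-algebra with residue field $k$, and let $t\in T(A)$ reduce to the identity. Since $Z\to X_\Sigma$ is étale, $t$ lifts uniquely to an automorphism of $Z_A$ reducing to the identity. By uniqueness, these lifts form an action of the formal group $\widehat T$ which commutes with $G$. So $\widehat T$ acts compatibly on $S=\operatorname{Spec}\mathcal O(Z)^G$, and on each weight space $H^0(Z,\mathcal O(n\partial))_\chi$ with $n\ge0$ and $\chi\in D(G)$.

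Choose $\sigma$ maximal among the cones whose orbits meet the image of $F$. Put $F_\sigma=F\times_{X_\Sigma}O_\sigma$, and choose $z\in F_\sigma(k)$.

**Lemma 4.2** ("All cones lie in one subtorus"). *The orbit $Gz$ is closed in $F$, and $T_\tau\subseteq T_\sigma\cdot\alpha(G)$ for every $\tau\in\Sigma_1$.*

*Proof.* The scheme $F_\sigma$ is affine, and it is closed in $F$ by maximality of $\sigma$. So $[F_\sigma/G]$ is universally closed over $k$, and $\mathcal O(F_\sigma)^G$ is finite-dimensional by Lemma 2.5. All $G$-orbits in $F_\sigma$ have the same dimension, so they are closed. Hence there are finitely many of them.

We may assume that some $z'\in F(k)$ lies over $O_\tau$. By étaleness, $\widehat T_\tau$ fixes $z'$. It therefore fixes $s$, and so preserves $F$ and $F_\sigma$. Acting on $z$ gives a morphism $\operatorname{Spec}\widehat{\mathcal O}_{T_\tau,1}\to F_\sigma$. Its source is integral, so it factors through $Gz$. Projecting to $O_\sigma\cong T/T_\sigma$ proves the claim. ∎

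Choose a splitting $T=T_\sigma\times T_a\times T_b$ with $T_\sigma\cdot\alpha(G)=T_\sigma\times T_a$, and write $M=M_\sigma\oplus M_a\oplus M_b$ accordingly. Proposition 4.1 is unaffected by translation by $T(k)$, so we may assume that $z$ maps to
$$(0,1,1)\in\operatorname{Spec}k[\sigma^\vee\cap M_\sigma]\times T_a\times T_b=X_\sigma.$$
By Lemma 4.2, the characters in $M_b$ are $G$-invariant units on $Q$. This makes $R$ an algebra over $C=\widehat{\mathcal O}_{T_b,1}$.

Let $K$ be the kernel of the surjection $G\to T_a$, and let $d$ be its number of connected components. Since $K$ is diagonalizable, $d$ is invertible in $k$. For $v\in\frac1dM_a$, let $x^v\in\widehat{\mathcal O}_{T_a,1}$ be the $d$-th root of $x^{dv}$ with constant term $1$.

The completed stalk of $\mathcal O(n\partial)$ at $z$ is
$$\widehat{\mathcal O}_n=\prod_u\widehat{\mathcal O}_{T_a\times T_b,1}\cdot x^u,$$
where $u$ runs over the elements of $M_\sigma$ which are at least $-n$ on the primitive ray generators of $\sigma$. We give it the product topology. Since $Q$ is integral, $H^0(Q,\mathcal O(n\partial))$ embeds in $\widehat{\mathcal O}_n$.

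**Lemma 4.3** ("Sections are generated by monomials"). *Let $E=H^0(Q,\mathcal O(n\partial))_\chi$. Then $E=\prod_{m\in I}Cx^m$ for a subset $I\subseteq M_\sigma\oplus\frac1dM_a$ which projects injectively to $M_\sigma$. These monomials generate $E$ as an $R$-module.*

*Proof.* By Lemma 2.5 and flat base change, $E$ is a finite $R$-module in which $H^0(Z,\mathcal O(n\partial))_\chi$ is dense. Finite $R$-modules are linearly compact, so $E$ and all of its $R$-submodules are closed in $\widehat{\mathcal O}_n$. The distributions of $T$ at the identity act continuously on $\widehat{\mathcal O}_n$ and preserve $H^0(Z,\mathcal O(n\partial))_\chi$. Hence they preserve $E$.

Let $\sum c_ux^u\in E$. A distribution $\xi$ of $T_\sigma$ sends it to $\sum\xi(x^u)c_ux^u$. Distinct characters are linearly independent in $\widehat{\mathcal O}_{T_\sigma,1}$, so any finite number of the values $\xi(x^u)$ can be prescribed. Since $E$ is closed, it contains each term $c_ux^u$.

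Suppose $c_u\ne0$. It is semi-invariant under $\widehat G$, with weight $\chi_u=\chi-\alpha^*u$. The group $K$ acts trivially on $T_a\times T_b$, so $\chi_u$ is trivial on $\widehat K$, and hence on the identity component of $K$. Therefore $d\chi_u=\alpha^*(dv)$ for a unique $v\in\frac1dM_a$, which depends only on $\chi$ and $u$.

The series $c=c_ux^{-v}$ is $\widehat G$-invariant. Since $G\to T_a$ is faithfully flat, $c$ lies in $C$. Some distribution of $T_b$ carries the nonzero series $c$ to a unit, so $x^{u+v}\in E$. As $E$ is a closed $C$-submodule, this proves the first claim. The $R$-submodule generated by the monomials is closed and dense in $E$, which proves the second. ∎

### 4.2. Proof of Proposition 4.1

Let $Q_0\subseteq Q$ be the pre-image of $T$. It is affine, and $\mathcal O(Q_0)$ is the sum of the modules in Lemma 4.3. Put
$$M_1=\{m\in M_\sigma\oplus\tfrac1dM_a\oplus M_b\mid x^m\in\mathcal O(Q_0)\}.$$
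This is a monoid between $M$ and $\frac1dM$, so it is a lattice. The monomials $x^m$ with $m\in M_1$ generate $\mathcal O(Q_0)$ as an $R$-module. They are units in a $D(G)$-graded domain, so they are homogeneous, and their weights define a lift $G\to T_1$. The resulting map $Q_0\to T_1$ extends to $Q\to X_1$, because $Q$ is normal and $X_1\to X_{\Sigma_1}$ is finite.

(a) Write $\mathcal O(X_1)^G=k[P]$. Since $Q$ is flat over $X_{\Sigma_1}$ and meets every orbit, $P$ is exactly the set of $m\in M_1$ with $x^m\in R$. Write $P=P_0\oplus M_b$, where $P_0$ consists of the elements with no $M_b$-component. Lemma 4.3 with $n=0$ and $\chi=0$ gives
$$R=C[[P_0]].$$
It also shows that $P_0$ embeds in $\sigma^\vee\cap M_\sigma$, so $P_0$ has no nonzero units. Thus $R$ is the completed local ring of $S_1$ at a point of the closed orbit.

Put $Q_1=X_1\times_{S_1}\operatorname{Spec}R$. It is normal and integral for the same reasons as $Q$. For $\tau\in\Sigma_1$, the group generated by $P\cap\tau^\perp$ is saturated in $M_1$. So the pre-image of the orbit of $\tau$ in $Q_1$ is the spectrum of a Laurent polynomial ring over
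$$C[[P_0\cap\tau^\perp]]\,[x^{-m}:m\in P_0\cap\tau^\perp].\tag{4.4}$$
In particular, it is integral. The components of the boundary of $Q_1$ therefore correspond to the rays of $\Sigma_1$.

Consider $j\colon Q\to Q_1$. Over $T$, it is given by $R\otimes_{k[P]}k[M_1]\to\mathcal O(Q_0)$, which we have seen is surjective. It is also injective. Indeed, the $x^v$ with $v\in\frac1dM_a$ are linearly independent over $C$, so comparing coefficients of each $x^u$ shows that monomials in distinct cosets of $P^{\mathrm{gp}}$ are linearly independent over $R$.

Thus $j$ is birational. It is affine and quasi-finite because $Z\to X_\Sigma$ is. By Zariski's Main Theorem, $j$ is an affine open immersion, so the complement of its image has pure codimension one. This complement lies in the boundary, and $Q$ meets every component of the boundary by the definition of $\Sigma_1$. Hence $j$ is an isomorphism.

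(b) The ring $R=C[[P_0]]$ is log regular, and for such a ring the map of class groups $\operatorname{Cl}(P_0)\to\operatorname{Cl}(R)$ is an isomorphism [Is, Main Theorem B]. So $\operatorname{Cl}(R)$ is generated by monomial ideals, and the ring (4.4) for $\tau=0$ is factorial. Therefore $\operatorname{Pic}(Q_0)=0$.

It follows that every line bundle on $Q$ is the pullback of $\mathcal O(D)$ for an invariant Weil divisor $D$ on $X_1$. Since $Q\to X_1$ is flat and meets every orbit, $D$ is Cartier. Any linearization differs from the natural one by a character of $G$.

(c) By Lemma 4.2 and the hypothesis, $Gz$ maps isomorphically to the orbit $T_a$ of $(0,1,1)$. Let $m\in M_1$, and let $v$ be its component in $\frac1dM_a$. Then $v\in M_1$. The rational function $x^v$ is regular along $Gz$, because its $d$-th power is and $Q$ is normal. Its restriction is a $d$-th root of $x^{dv}$ in $k[M_a]$. So $v\in M_a$, and $m\in M$. ∎

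## 5. Contractions Are Locally Toric

We now pass from formal neighborhoods to Zariski neighborhoods. By Remark 2.2, we may write $\mathcal X=[X_\Sigma/G]$ with $G$ a torus. As before, $T=T_L$.

**Theorem 5.1.** *Let $f\colon\mathcal X\to\mathcal Y$ be a contraction, where $\mathcal Y$ is of finite type with affine diagonal. Then $f$ is locally toric. More precisely, $\mathcal Y$ is covered by open substacks over which $f$ is given by Construction 2.3, applied to invariant open substacks of $\mathcal X$. If $\mathcal Y$ is an algebraic space, one may take $r=0$.*

**Corollary 5.2.** *In this situation, the action of $T$ descends to $\mathcal Y$. Suppose also that $\mathcal Y$ is smooth, or is the quotient of a separated algebraic space by a diagonalizable group. Then $\mathcal Y$ has a presentation as a non-strict toric stack for which $f$ is toric.*

*Proof.* By the equivariance in Construction 2.3, the composite of the action $T\times\mathcal X\to\mathcal X$ with $f$ factors through $T\times\mathcal Y$ smooth-locally. Lemma 2.4 gives a global factorization, and also the axioms of an action.

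Under either further hypothesis, there is a $\mathbb G_m^r$-torsor $Y\to\mathcal Y$ with $Y$ a separated algebraic space. In the quotient case, embed the group in a torus. In the smooth case, each chart $\mathcal Y_i$ is affine over $\mathcal Y$, so its complement is a Cartier divisor $D_i$. Extend to $\mathcal Y$ the line bundles defining the affine maps $\mathcal Y_i\to B\mathbb G_m^{r_i}$. Let $Y$ be the torsor associated to all these extensions and all the $\mathcal O(D_i)$. It is covered by affine non-vanishing loci of global functions, so it is quasi-affine.

By Construction 2.3, the pullback of $Y$ to $\mathcal X$ has the form $[X^\sharp/G]$. Apply Theorem 5.1 and the first paragraph to the contraction $[X^\sharp/G]\to Y$. They show that $Y$ is a normal variety, and that the torus of $X^\sharp$ acts on it with a dense orbit. So $X^\sharp\to Y$ is a morphism of toric varieties. It induces $f$, since $\mathcal X=[X^\sharp/(G\times\mathbb G_m^r)]$ and $\mathcal Y=[Y/\mathbb G_m^r]$. ∎

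### 5.1. Proof of Theorem 5.1

Fix a closed point $y\in\mathcal Y$ with stabilizer $\Gamma$. By Proposition A.1, $\Gamma^0$ is diagonalizable and $\pi_0=\Gamma/\Gamma^0$ has order invertible in $k$. In particular, $\Gamma$ is linearly reductive.

The slice theorem [AHR, Theorem 1.1] then gives an affine étale morphism
$$\mathcal W=[\operatorname{Spec}A/\Gamma]\to\mathcal Y$$
and a $\Gamma$-fixed point $w$ over $y$, such that $\mathcal W\to\mathcal Y$ is an isomorphism over $B\Gamma$. Let $S=\operatorname{Spec}A^\Gamma$, and let $s$ be the image of $w$. The stack $\mathcal X_{\mathcal W}=\mathcal X\times_{\mathcal Y}\mathcal W$ is affine and étale over $\mathcal X$, and $\mathcal X_{\mathcal W}\to S$ is a contraction. We use the notation $R$, $Q$, $F$, $\Sigma_1$ of Section 4.

**Lemma 5.3** ("The target has diagonalizable stabilizers"). *The group $\Gamma$ is diagonalizable.*

*Proof.* Section 4 also applies with $[\operatorname{Spec}A/\Gamma^0]$ in place of $\mathcal W$. The image of $w$ is the only point of $\operatorname{Spec}A^{\Gamma^0}$ over $s$, so the resulting scheme $Q'$ is a $\pi_0$-torsor $q\colon Q'\to Q$. Let $M_1$, $T_1$, and $X_1$ be given by Proposition 4.1 for $Q'$.

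The group $\pi_0$ fixes the monomials of $M$, so it multiplies those of $M_1$ by roots of unity. This defines a homomorphism $\pi_0\to T_1$ for which $Q'\to X_1$ is equivariant. By Proposition 4.1(a), its kernel acts trivially on $Q'$, so the kernel is trivial. Hence $\pi_0$ is abelian, and $q_*\mathcal O_{Q'}$ is a direct sum of line bundles on $[Q/G]$.

By Proposition 4.1(b), every line bundle $\mathcal K$ on $[Q'/G]$ is the pullback of some $\mathcal O(D)\otimes\chi$. It therefore has a $\pi_0$-linearization, and descends to a line bundle $\mathcal K_0$ on $[Q/G]$. So $q_*\mathcal K=\mathcal K_0\otimes q_*\mathcal O_{Q'}$ is a direct sum of line bundles.

Take for $\mathcal K$ the line bundle of a character $\lambda$ of $\Gamma^0$. Then $q_*\mathcal K$ is the pullback of the vector bundle on $\mathcal W\times_S\operatorname{Spec}R$ associated to $\operatorname{Ind}_{\Gamma^0}^\Gamma\lambda$. By Lemma 2.4, that bundle is also a direct sum of line bundles. Restricting to $B\Gamma$ shows that $\operatorname{Ind}_{\Gamma^0}^\Gamma\lambda$ is a sum of characters. So the regular representation $\mathcal O(\Gamma)=\bigoplus_\lambda\operatorname{Ind}_{\Gamma^0}^\Gamma\lambda$ is a sum of characters, and $\Gamma$ is diagonalizable. ∎

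**Lemma 5.4** ("Near $y$, the morphism agrees with a toric one"). *There are an invariant open substack $\mathcal U_y\subseteq\mathcal X$ and a contraction $g_y\colon\mathcal U_y\to\mathcal Y_y$ given by Construction 2.3, such that $\mathcal A(f,g_y)$ contains $f^{-1}(y)$ and meets every torus orbit of $\mathcal U_y$.*

*Proof.* A closed point of $[F/G]$ maps to a closed point of $\mathcal W$ over $s$, which must be $w$. So Proposition 4.1(c) applies, and $X_1=X_{\Sigma_1}$. Put $\mathcal U_y=[X_{\Sigma_1}/G]$.

We will shrink $S$ several times to an affine neighborhood of $s$, shrinking $\mathcal W$ with it. Since $\mathcal X_{\mathcal W}\to S$ is closed, we may assume that $\mathcal X_{\mathcal W}$ maps into $\mathcal U_y$. This induces a morphism $S\to S_1$. By Proposition 4.1(a), we may assume that it is étale and that
$$\mathcal X_{\mathcal W}=\mathcal U_y\times_{S_1}S.$$

By Lemma 5.3, we can embed $\Gamma$ in $\mathbb G_m^r$, with $r=0$ if $\Gamma$ is trivial. This gives an affine morphism $\mathcal W\to B\mathbb G_m^r$, and hence line bundles $\mathcal K_1,\dots,\mathcal K_r$ on $\mathcal X_{\mathcal W}$. By Proposition 4.1(b), there are line bundles $\mathcal L_i$ on $\mathcal U_y$ with $\mathcal K_i\cong\mathcal L_i$ over $\operatorname{Spec}R$.

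The $\mathcal O(S)$-module $\operatorname{Hom}(\mathcal K_i,\mathcal L_i|_{\mathcal X_{\mathcal W}})$ is finite by Lemma 2.5, and its completion at $s$ is generated by an isomorphism. An element generating it at $s$ is then an isomorphism over $\operatorname{Spec}R$, and so over a neighborhood of $s$. We may therefore assume that $\mathcal K_i\cong\mathcal L_i|_{\mathcal X_{\mathcal W}}$.

Let $g_y\colon\mathcal U_y\to\mathcal Y_y$ be obtained from the $\mathcal L_i$ by Construction 2.3. Since $\mathcal X_{\mathcal W}\to\mathcal W$ is Stein, $\mathcal W$ is the spectrum over $B\mathbb G_m^r$ of the pushforward of $\mathcal O_{\mathcal X_{\mathcal W}}$. Flat base change gives
$$\mathcal W=\mathcal Y_y\times_{S_1}S,$$
and identifies $\mathcal X_{\mathcal W}\to\mathcal W$ with the base change of $g_y$. So $g_y$ is universally closed over the open image $S^\circ$ of $S$ in $S_1$. This image meets the closed orbit, so its $T$-translates cover $S_1$. Thus $g_y$ is a contraction.

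Let $\mathcal U^\circ\subseteq\mathcal U_y$ and $\mathcal Y^\circ\subseteq\mathcal Y_y$ be the pre-images of $S^\circ$. The morphism $f|_{\mathcal U^\circ}$ factors through $g_y$ after the étale cover $\mathcal W\to\mathcal Y^\circ$. By Lemma 2.4, the map $\mathcal W\to\mathcal Y$ descends to an étale morphism $h\colon\mathcal Y^\circ\to\mathcal Y$ with $h\circ g_y\cong f$ on $\mathcal U^\circ$.

The map $\mathcal U^\circ\to\mathcal X\times_{\mathcal Y}\mathcal Y^\circ$ is an isomorphism, since its base change to $\mathcal W$ is the identity of $\mathcal X_{\mathcal W}$. So $h$ becomes an open immersion after base change along the surjection $f$. Each geometric fiber of $h$ is therefore empty or a single reduced point. As $h$ is étale, it is an open immersion.

Hence $f$ and $g_y$ agree on $\mathcal U^\circ$. This substack contains $f^{-1}(y)$ and the image of $Q$, which meets every orbit of $\mathcal U_y$. ∎

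*Proof of Theorem 5.1.* The substacks $\mathcal A(f,g_y)$ are pre-images of open substacks of $\mathcal Y$. As $y$ varies, these open substacks contain every closed point, so they cover $\mathcal Y$. It remains to show that $\mathcal A(f,g_y)=\mathcal U_y$.

Let $x$ be a $k$-point of $\mathcal U_y$, with torus orbit $O$. Choose $y'$ with $x\in\mathcal A(f,g_{y'})$. The orbit $O$ is irreducible and meets both $\mathcal A(f,g_y)$ and $\mathcal A(f,g_{y'})$, so it meets their intersection. By (2.8), it meets $\mathcal A(g_y,g_{y'})$.

Both $g_y$ and $g_{y'}$ are equivariant, so $\mathcal A(g_y,g_{y'})$ is stable under $T(k)$. It therefore contains $x$. Applying (2.8) again gives $x\in\mathcal A(f,g_y)$. ∎

### 5.2. Examples

**Example 5.5** (The target need not be globally toric). Gillam and Molcho found locally toric stacks which are not toric in the sense of [GS1]; see [GM, Example 4.3.3]. Such stacks occur as targets.

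Let $\mathcal X=[(\mathbb P^1\times\mathbb P^1)/\mu_2]$, with $\mu_2$ scaling both factors. Obtain $\mathcal Y$ by passing to the coarse space at three of the four stacky points. Then $\mathcal X\to\mathcal Y$ is a good moduli space morphism. The weights of a line bundle on $\mathcal X$ at the four points have the form $c$, $c+a$, $c+b$, $c+a+b$, and these sum to zero in $\mathbb Z/2$. So the remaining stabilizer of $\mathcal Y$ acts trivially on every line bundle. Hence $\mathcal Y$ is not a quotient of an algebraic space by a diagonalizable group.

**Example 5.6** (The hypothesis on the diagonal). If $E$ is an elliptic curve, then $\operatorname{Spec}k\to BE$ is a contraction which is not locally toric.

Affine stabilizers are not enough either. Assume $p\neq2$, and let $K\subseteq\mu_2\times\mathbb A^1$ be the open subgroup obtained by deleting the point $(-1,1)$. The morphism $B\mu_2\times\mathbb A^1\to B_{\mathbb A^1}((\mu_2\times\mathbb A^1)/K)$ is a gerbe, hence a contraction. The only stacky point of the target lies over $1\in\mathbb A^1$, so the morphism is not locally toric.

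**Example 5.7** (Blanchard's lemma fails for stacks). Let $\mathcal L$ be a line bundle of degree one on an elliptic curve $E$. Let $f\colon E\times B\mathbb G_m\to B\mathbb G_m$ classify $\mathcal L$ twisted by the character of weight one. Its fiber is $E$, so $f$ is proper and Stein. If $t$ is a nontrivial translation of $E$, then $t^*\mathcal L\not\cong\mathcal L$, so $f\circ t$ does not factor through $f$. Thus the action of $E$ does not descend.

## Appendix A: Linear Reductivity of Stabilizers

Here we verify the hypothesis of the slice theorem. In positive characteristic, we combine the finite neighborhoods of Keel and Mori [KM] with a standard Frobenius splitting argument from the theory of globally $F$-regular varieties [Sm].

**Proposition A.1.** *In the situation of Theorem 5.1, let $\Gamma$ be the stabilizer of a closed point $y\in\mathcal Y$. Then $\Gamma^0$ is diagonalizable, and $\Gamma/\Gamma^0$ has order invertible in $k$.*

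*Proof.* Choose a closed point $x\in f^{-1}(y)$, and let $K\subseteq\Gamma$ be the image of its stabilizer $G_x$. Then $K$ is diagonalizable, so $\Gamma/K$ is affine. The morphism $BG_x\to\mathcal Y$ is universally closed, and its fiber over $y$ is $[\Gamma/G_x]$. So $\Gamma/K$ is universally closed over $k$, hence finite. If $p=0$, this gives $\Gamma^0=K^0$ and we are done.

Suppose $p>0$. By Nagata's theorem [DG, IV, §3, 3.6], the conclusion is equivalent to linear reductivity of $\Gamma$.

*Step 1: there are an affine étale morphism $\mathcal W\to\mathcal Y$, a lift $B\Gamma\to\mathcal W$, and a finite flat surjection $\pi\colon\mathcal V_1\to\mathcal W$ which restricts to $BK\to B\Gamma$.*

The morphism $BK\to B\Gamma$ is syntomic, and $K$ is linearly reductive. By [AHHR, Theorems 1.3(2) and 1.5], it extends to an affine, flat, finitely presented morphism $\mathcal V\to\mathcal Y$ with $\mathcal V\times_{\mathcal Y}B\Gamma=BK$, where $\mathcal V$ is the quotient of an affine scheme by some $\mathrm{GL}_n$.

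The functor of open subspaces of $\mathcal V$ which are finite over the base is represented by a separated, representable, étale morphism $\mathcal W\to\mathcal Y$ [SP, More on Groupoids in Spaces, "The finite part of a morphism"]. Let $\pi\colon\mathcal V_1\to\mathcal W$ be the universal family. The whole fiber $BK$ defines a lift $B\Gamma\to\mathcal W$. Let $w$ be its image, and let $v$ be the unique point of $\mathcal V_1$ over $w$. Replace $\mathcal W$ by a quasi-compact open neighborhood of $w$ over which $\pi$ is surjective.

It remains to make $\mathcal W\to\mathcal Y$ affine. By Zariski's Main Theorem [LMB, Theorem 16.5], $\mathcal V_1$ is open in a stack $\overline{\mathcal V}$ finite over $\mathcal V$. The point $v$ is closed in $\overline{\mathcal V}$. Invariants of $\mathrm{GL}_n$ separate disjoint closed invariant subsets, so some function $a$ on $\overline{\mathcal V}$ vanishes outside $\mathcal V_1$ but not at $v$.

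Replace $\mathcal W$ by the non-vanishing locus of the norm of $a$, which contains $w$. The new $\mathcal V_1$ is the non-vanishing locus of a function on $\overline{\mathcal V}_a$, so it is affine over $\mathcal Y$. By Chevalley's theorem, so is $\mathcal W$.

*Step 2: the map $\mathcal O_{\mathcal W}\to\pi_*\mathcal O_{\mathcal V_1}$ splits.*

Let $Z=X_\Sigma\times_{\mathcal Y}\mathcal W$, which is affine and étale over $X_\Sigma$. Let $\mathcal B$ be the pullback of $\pi_*\mathcal O_{\mathcal V_1}$ to $Z$. The map $\mathcal O_Z\to\mathcal B$ has locally free cokernel, so it splits over the affine pre-image of $T$. Hence, for some $n$, there is a linear map $\varphi\colon\mathcal B\to\mathcal O_Z(n\partial)$ with $\varphi(1)=1$.

Choose $q=p^e>n$. On $X_\Sigma$, send $cx^m$ to $c^{1/q}x^{m/q}$ if $q$ divides $m$, and to $0$ otherwise. Since $q>n$, this defines a map
$$\theta\colon\mathrm{Fr}^e_*\mathcal O(n\partial)\to\mathcal O$$
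with $\theta(1)=1$. Frobenius commutes with étale base change, so $\theta$ pulls back to $Z$. The map $b\mapsto\theta(\varphi(b^q))$ is then an $\mathcal O_Z$-linear retraction $\mathcal B\to\mathcal O_Z$.

Its component of $G$-weight zero is again a retraction, now defined on $[Z/G]=\mathcal X\times_{\mathcal Y}\mathcal W$. By Lemma 2.4, it descends to $\mathcal W$.

*Step 3: conclusion.* Restricting to $B\Gamma$ shows that $k$ is a direct summand of the representation $\mathcal O(\Gamma/K)$. For every representation $E$ of $\Gamma$, the space $E^\Gamma$ is therefore a functorial direct summand of $(E\otimes\mathcal O(\Gamma/K))^\Gamma=E^K$. Taking $K$-invariants is exact, so taking $\Gamma$-invariants is exact. ∎

## References

[Al] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013), 2349–2402.

[AHHR] J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh, *Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts*, arXiv:2205.08623.

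[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020), 675–738.

[BSU] M. Brion, P. Samuel, V. Uma, *Lectures on the Structure of Algebraic Groups and Geometric Applications*, Hindustan Book Agency, 2013.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, American Mathematical Society, 2011.

[DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, Masson, 1970.

[GM] W. D. Gillam, S. Molcho, *A theory of stacky fans*, arXiv:1512.07586.

[GS1] A. Geraschenko, M. Satriano, *Toric Stacks I: The Theory of Stacky Fans*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1107.1906.

[GS2] A. Geraschenko, M. Satriano, *Toric Stacks II: Intrinsic Characterization of Toric Stacks*, Trans. Amer. Math. Soc. 367 (2015), 1073–1094, with erratum.

[Is] S. Ishiro, *Local log-regular rings vs. toric rings*, arXiv:2209.04828.

[KM] S. Keel, S. Mori, *Quotients by groupoids*, Ann. of Math. 145 (1997), 193–213.

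[LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[Mo] S. Monahan, *Horospherical stacks and stacky coloured fans*, arXiv:2305.01571.

[Sm] K. E. Smith, *Globally F-regular varieties: applications to vanishing theorems for quotients of Fano varieties*, Michigan Math. J. 48 (2000), 553–572.

[SP] The Stacks Project Authors, *The Stacks Project*.

[Ta] H. Tanaka, *Contraction images of toric varieties*, arXiv:2208.01454.
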